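\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\OSp}{{\rm OSp}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\osp}{{\mathfrak{osp}}}

\begin{document}

\title[Orthosymplectic invariants and the binomial series]
{A short proof of the first fundamental theorem for the
orthosymplectic supergroup}
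\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the tensor invariants of the
orthosymplectic supergroup are spanned by complete contractions, in every
superdimension $(m|2n)$ and every degree. For an invariant $f$ of degree $2d$,
the binomial series of $(1+tX^\dag X)^{1/2}$ yields an explicit formula for
$f\circ X^{\ot 2d}$ as a polynomial in $X^\dag X$. Polarisation and Maschke's
theorem then finish the proof. No algebraic geometry is needed, and neither is
the invariant theory of the general linear supergroup or of the classical
groups. The polynomial and Schur-Weyl-Brauer forms of the theorem follow.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect:intro}

The tensor invariants of an orthogonal or symplectic group are obtained by
contracting the tensor factors in pairs \cite{W}. The first fundamental theorem
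(FFT) for the orthosymplectic supergroup $\OSp(V)$ says that this remains true
for a superspace $V$ of superdimension $(m|2n)$, although the tensor powers of
$V$ need no longer be semisimple. The theorem implies that the Brauer algebra
maps onto $\End_{\OSp(V)}(V^{\ot r})$, and it is the link between
representations of $\OSp(V)$ and Deligne's universal category (see \cite{C}).

The result was announced by Sergeev in \cite{S0}. His proof
\cite[Theorem 5.3]{S1} is an induction on $m$, which starts from the symplectic
case and uses the structure of typical $\gl(m|2n)$-modules. Lehrer and Zhang
\cite{LZ} adapted instead the method of Atiyah, Bott and Patodi
\cite[Appendix 1]{ABP}, which has two steps. One first shows that an invariant
polynomial function of a matrix $X$ is a polynomial in $X^\dag X$, where $\dag$
is the adjoint. One then appeals to the FFT for $\GL(V)$, that is, to super
Schur-Weyl duality \cite{BR}. The first step is the hard one. In \cite{LZ} it is
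carried out by induction on the dimension, using Gram-Schmidt
orthogonalisation, density and divisibility arguments. The shortest proof we
know of, due to Deligne, Lehrer and Zhang \cite[\S 3]{DLZ}, carries it out by
faithfully flat descent for superschemes and extension of functions across
codimension two. For the Lie superalgebra, in a restricted range of degrees,
Ehrig and Stroppel \cite{ES} have given an elementary reduction to mixed
Schur-Weyl duality.

In this paper both steps are replaced by direct arguments. For the first, we
write the required polynomial down. If $f$ is an invariant linear form on
$V^{\ot 2d}$, then
\begin{equation}\label{eq:intro}
f\circ X^{\ot 2d}=\text{the coefficient of $t^d$ in }
f\circ\big((1+tX^\dag X)^{1/2}\big)^{\ot 2d}.
\end{equation}
The right side is visibly a polynomial in $X^\dag X$, so there are no
denominators to remove. The formula is needed only for nilpotent perturbations
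$X$ of one fixed diagonal matrix, and for these it is checked on the
eigenspaces of $X^\dag X$. This is our Key Lemma (Lemma \ref{lem:key}). For the
second step, we polarise \eqref{eq:intro} and insert a projection which
commutes with the symmetric group. This shows at once that $f$ vanishes wherever
all complete contractions vanish, which is the theorem.

The whole proof consists of Lemma \ref{lem:polar}, the argument following
Theorem \ref{thm:fft}, and Section \ref{sect:pf}. Beyond linear algebra, it uses
only the Chinese remainder theorem and Maschke's theorem. The other forms of the
FFT in \cite{LZ} are deduced in Corollaries \ref{cor:poly}, \ref{cor:Brauer} and
\ref{cor:HC}.

Several of the ingredients are borrowed. The idea of regarding
$f\circ X^{\ot 2d}$ as a function of $X^\dag X$ is that of \cite{ABP}. We work
over the infinite Grassmann algebra as in \cite{LZ}, and use its spare
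generators in the same way. Square roots, and the splitting of $V$ into pieces
of rank $(1|0)$ and $(0|2)$, appear in both \cite{LZ} and \cite{DLZ}. Polar
decomposition and the use of sign changes on diagonal matrices are classical,
and Lemma \ref{lem:polar} is a variant of the usual polarisation step in
Schur-Weyl duality (see \cite{GW,BR}). What we believe to be new is the formula
\eqref{eq:intro}, together with the passage from it to the FFT.

\section{Linear superalgebra}\label{sect:lin}

\subsection{The superspace and its supergroup}\label{sect:space}

Let $\La=\La_{\bar0}\oplus\La_{\bar1}$ be the complex Grassmann algebra on
countably many odd generators. Each of its elements involves only finitely many
of them. Let $\cR:\La\to\C$ be the homomorphism which sends all generators to
zero; we apply it entrywise to vectors and matrices. A square matrix $Z$ with
$\cR(Z)=0$ is nilpotent, so $Z$ is invertible whenever $\cR(Z)$ is. Also, every
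$s\in\La_{\bar0}$ with $\cR(s)\ne0$ has an invertible square root in
$\La_{\bar0}$, given by a terminating binomial series.

Let $V_\C$ be a complex superspace of superdimension $(m|2n)$ with a
nondegenerate even supersymmetric bilinear form. Put $\ell=m+n$, and choose an
orthogonal decomposition
\[
V_\C=U_1\oplus\dots\oplus U_\ell
\]
into even lines $U_1,\dots,U_m$ and odd planes $U_{m+1},\dots,U_\ell$. Let
$(e_a)$ be a basis of $V_\C$ which is a union of bases of the $U_i$. Throughout
the paper,
\begin{center}
$D$ is the operator which acts on $U_i$ as the integer $i$, for
$1\le i\le \ell$.
\end{center}

Set $V=V_\C\ot\La$, and extend the form $\La$-bilinearly. Thus
$(v,w)=(-1)^{[v][w]}(w,v)$ for homogeneous $v,w\in V$ of parities $[v],[w]$.
A map $\phi$ is called $\La$-linear if $\phi(v\la)=\phi(v)\la$. Write
$\bE=\End_\La(V)_{\bar0}$. The adjoint $X^\dag$ of $X\in\bE$ is defined by
$(Xv,w)=(v,X^\dag w)$. It satisfies $(XY)^\dag=Y^\dag X^\dag$,
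$X^{\dag\dag}=X$ and $\cR(X^\dag)=\cR(X)^\dag$, and we have $D^\dag=D$. As in
\cite{LZ}, the orthosymplectic supergroup is
\[
G=\OSp(V)=\{g\in\bE\mid g\text{ is invertible and }g^\dag g=1\}.
\]

\subsection{Tensor powers and polarisation}\label{sect:polar}

Fix $r$, and write $T_\C=V_\C^{\ot r}$ and $T=V^{\ot_\La r}=T_\C\ot\La$. Linear
maps defined on $T_\C$ are extended $\La$-linearly to $T$. The symmetric group
$\Sym_r$ acts on $T_\C$ and $T$ by permuting the factors, with the sign rule.
For $X_1,\dots,X_r\in\bE$, conjugating $X_1\ot\dots\ot X_r$ by an element of
$\Sym_r$ permutes the $X_j$ and introduces no sign. In particular $X^{\ot r}$
commutes with $\Sym_r$ for all $X\in\bE$.

\begin{lemma}\label{lem:polar}
Let $L:\End_\La(T)_{\bar0}\to\La$ be a $\La_{\bar0}$-linear map such that
$L(X^{\ot r})=0$ for all $X\in\bE$ with $\cR(X)=D$. Then $L(A)=0$ for every even
$A\in\End_\C(T_\C)$ which commutes with $\Sym_r$.
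\end{lemma}

\begin{proof}
Since $A=\frac1{r!}\sum_\pi\pi A\pi^{-1}$, it is enough to treat
\[
A=\sum_{\pi\in\Sym_r}\pi(B_1\ot\dots\ot B_r)\pi^{-1},
\]
where the $B_j\in\End_\C(V_\C)$ are homogeneous and an even number of them are
odd. Let $\theta_j$ be a generator of $\La$ if $B_j$ is odd, and a product of two
generators if $B_j$ is even. Choose all these generators to be distinct, and
different from those occurring in $L(A)$. Then $X_j=\theta_jB_j$ lies in $\bE$,
and $\cR(X_j)=0$. Hence
\[
L\big((D+t_1X_1+\dots+t_rX_r)^{\ot r}\big)=0
\quad\text{for all }t_1,\dots,t_r\in\C.
\]
The coefficient of $t_1\cdots t_r$ in this tensor power does not involve $D$. It
equals
\[
\sum_{\pi\in\Sym_r}\pi(X_1\ot\dots\ot X_r)\pi^{-1}=\pm\theta_1\cdots\theta_rA.
\]
As $\theta_1\cdots\theta_r$ is even, we get $\theta_1\cdots\theta_rL(A)=0$. By the
choice of generators, $L(A)=0$.
\end{proof}

\section{Invariant theory for the orthosymplectic supergroup}\label{sect:inv}

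Let $W=(V^*)^{\ot_\La r}$, identified with $\Hom_\La(T,\La)$. Its submodule $W^G$
of invariants consists of those $f$ with $f\circ g^{\ot r}=f$ for all $g\in G$.

\subsection{Statement of the key lemma}

Suppose that $r=2d$. For $S\in\bE$, let $Q(S)$ be the coefficient of $t^d$ in the
formal power series $\big((1+tS)^{1/2}\big)^{\ot r}$. Explicitly,
\begin{equation}\label{eq:Q}
Q(S)=\sum_{k_1+\dots+k_r=d}\binom{1/2}{k_1}\cdots\binom{1/2}{k_r}\,
S^{k_1}\ot\dots\ot S^{k_r}.
\end{equation}

\begin{lemma}[Key Lemma]\label{lem:key}
Let $r=2d$ and $f\in W^G$. For every $X\in\bE$ with $\cR(X)=D$,
\[
f\circ X^{\ot r}=f\circ Q(X^\dag X).
\]
\end{lemma}

This is proved in Section \ref{sect:pf}, using nothing beyond
\S\ref{sect:space} and the definitions above.

\subsection{The first fundamental theorem}

For $r=2d$, define $\delta\in W$ by
\[
\delta(v_1\ot\dots\ot v_{2d})=(v_1,v_2)(v_3,v_4)\cdots(v_{2d-1},v_{2d}).
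\]
The forms $\delta\circ\pi$ with $\pi\in\Sym_{2d}$ are the complete contractions.
They are $G$-invariant, and take complex values on $T_\C$.

\begin{theorem}\label{thm:fft}
Let $m,n,r\ge0$ be arbitrary.
\begin{enumerate}
\item For odd $r$ we have $W^G=0$.
\item For $r=2d$, the forms $\delta\circ\pi$ $(\pi\in\Sym_{2d})$ span $W^G$ over
$\La$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) holds because $-1\in G$. For (2), let $f\in W^G$, and put
\[
K=\{w\in T_\C\mid \delta(\pi w)=0\text{ for all }\pi\in\Sym_r\}.
\]
We show that $f(w)=0$ for each $w\in K$.

Fix $w\in K$. Let $X\in\bE$ with $\cR(X)=D$, and put $S=X^\dag X$. By
\eqref{eq:Q}, $f(Q(S)w)$ is a homogeneous polynomial of degree $d$ in the matrix
entries of $S$. Its coefficients lie in $\La$ and do not depend on $X$; as each
entry of $S$ has a fixed parity, we may write them on the right. The form being
nondegenerate, the entries of $S$ are fixed complex linear combinations of the
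elements $(e_a,Se_b)=(Xe_a,Xe_b)$. A product of $d$ such elements is
\[
(Xe_{a_1},Xe_{a_2})\cdots(Xe_{a_{r-1}},Xe_{a_r})
=\delta\big(X^{\ot r}(e_{a_1}\ot\dots\ot e_{a_r})\big).
\]
So by the Key Lemma there is a tensor $w'\in T$, independent of $X$, such that
\[
f(X^{\ot r}w)=\delta(X^{\ot r}w')
\quad\text{for all $X\in\bE$ with $\cR(X)=D$.}
\]
Lemma \ref{lem:polar}, applied to $L(Z)=f(Zw)-\delta(Zw')$, now gives
\begin{equation}\label{eq:A}
f(Aw)=\delta(Aw')
\end{equation}
for every even $A\in\End_\C(T_\C)$ which commutes with $\Sym_r$.

The subspace $K$ is $\Sym_r$-stable, and it is graded because $\delta$ is even.
By Maschke's theorem, applied in each parity, we may take $A$ in \eqref{eq:A} to
be a projection of $T_\C$ onto $K$. Then $Aw=w$ and $\delta\circ A=0$, so
$f(w)=0$ as claimed.

Finally, write $f|_{T_\C}=\sum_j\la_jf_j$, with $f_j\in T_\C^*$ and with the
$\la_j\in\La$ linearly independent over $\C$. Each $f_j$ vanishes on $K$, the
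common kernel of the forms $\delta\circ\pi$ on $T_\C$, and is therefore a complex
linear combination of these forms. Since $T_\C$ spans $T$ over $\La$, this proves
(2).
\end{proof}

\begin{remark}
It follows that \eqref{eq:intro} holds for all $X\in\bE$. Indeed, by the theorem
it suffices to take $f=\delta\circ\pi$, and as $Q(S)$ commutes with $\Sym_r$, we
may take $f=\delta$. For $S=X^\dag X$, the form
$\delta\circ\big((1+tS)^{1/2}\big)^{\ot 2d}$ sends $v_1\ot\dots\ot v_{2d}$ to
$\prod_i(v_{2i-1},(1+tS)v_{2i})$, in which the coefficient of $t^d$ is
$\prod_i(Xv_{2i-1},Xv_{2i})$.
\end{remark}

\subsection{The polynomial form}

Let $\cH=V\ot\C^{p|q}$. An element of $\cH_{\bar0}$ is a sequence
$(u_1,\dots,u_{p+q})$ in $V$, whose first $p$ terms are even and whose last $q$
terms are odd. Let $\cP$ be the $\La$-algebra of functions on $\cH_{\bar0}$
generated by the coordinates. It is the supersymmetric algebra of $\cH^*$: to
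see that a nonzero polynomial is a nonzero function, substitute complex numbers
for the even coordinates and unused generators for the odd ones.

\begin{corollary}\label{cor:poly}
The functions $(u_a,u_b)$, where $1\le a,b\le p+q$, generate the $\La$-algebra
$\cP^G$.
\end{corollary}

\begin{proof}
Symmetrisation splits the surjection from $(\cH^*)^{\ot r}$ to the degree $r$
part of $\cP$, compatibly with $G$. So an invariant of degree $r$ lifts to an
invariant in $(\cH^*)^{\ot r}$. Up to parity shifts, this module is a direct sum
of copies of $W$ indexed by the sequences $(a_1,\dots,a_r)$. The invariant is
therefore a linear combination of functions $f(u_{a_1}\ot\dots\ot u_{a_r})$ with
$f\in W^G$, and Theorem \ref{thm:fft} applies.
\end{proof}

\section{Brauer diagrams and endomorphism algebras}\label{sect:Brauer}

A Brauer diagram with $k$ lower and $l$ upper vertices defines a $G$-equivariant
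map $V^{\ot k}\to V^{\ot l}$. A crossing acts as the signed interchange of two
factors, a cap as the form, and a cup as the dual element of $V\ot V$. These maps
compose as in the Brauer category with parameter $m-2n$; see \cite{BLR,LZB,LZ}
for this construction.

\begin{corollary}\label{cor:Brauer}
For all $k$ and $l$, the maps defined by Brauer diagrams span
$\Hom_G(V^{\ot k},V^{\ot l})$ over $\La$. In particular, the Brauer algebra
$B_r(m-2n)$ over $\La$ maps onto $\End_G(V^{\ot r})$.
\end{corollary}

\begin{proof}
Bending down the $l$ upper strands with caps identifies
$\Hom_G(V^{\ot k},V^{\ot l})$ with $W^G$ for $r=k+l$; the inverse is given by
cups. Under this identification the Brauer diagrams become the complete
contractions. Now apply Theorem \ref{thm:fft}.
\end{proof}

The supergroup can also be described over $\C$, by the Harish-Chandra pair
$(G_0,\osp(V_\C))$ with
$G_0={\rm O}((V_\C)_{\bar0})\times{\rm Sp}((V_\C)_{\bar1})$.

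\begin{corollary}\label{cor:HC}
The linear forms on $V_\C^{\ot r}$ which are invariant under both $G_0$ and
$\osp(V_\C)$ are spanned over $\C$ by the complete contractions. Hence Corollary
\ref{cor:Brauer} holds over $\C$, with $V_\C$ in place of $V$ and the pair in
place of $G$.
\end{corollary}

\begin{proof}
Let $f$ be such a form, and let $g\in G$. Then $g=g_0h$, where
$g_0=\cR(g)\in G_0$ and $h\in G$ is unipotent. The nilpotent operator $Z=\log h$
satisfies $Z^\dag=\log h^{-1}=-Z$, so $Z\in(\osp(V_\C)\ot\La)_{\bar0}$. Thus $Z$,
acting on $T$ as a derivation, annihilates the $\La$-linear extension of $f$.
This extension is then fixed by $h=\exp Z$, and so by $g$. By Theorem
\ref{thm:fft} it is a $\La$-linear combination of complete contractions.
Restricting to $T_\C$ and applying $\cR$ gives the first statement. The second
follows by bending strands as before.
\end{proof}

\section{Proof of the key lemma}\label{sect:pf}

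\subsection{Diagonalisation}

We first check that a self-adjoint nilpotent perturbation of $D^2$ is still
diagonalisable.

\begin{lemma}\label{lem:diag}
Suppose that $S\in\bE$ satisfies $S^\dag=S$ and $\cR(S)=D^2$. Then
$S=\sum_{i=1}^\ell s_iP_i$, where $s_i\in\La_{\bar0}$, $\cR(s_i)=i^2$, and the
$P_i\in\bE$ are self-adjoint, pairwise orthogonal idempotents with sum $1$.
\end{lemma}

\begin{proof}
Since $\cR$ kills $\prod_i(S-i^2)$, we have $\prod_i(S-i^2)^N=0$ for some
$N\ge1$. By the Chinese remainder theorem, choose $p_i\in\C[x]$ congruent to $1$
modulo $(x-i^2)^N$, and to $0$ modulo $(x-j^2)^N$ for all $j\ne i$. The operators
$P_i=p_i(S)$ are self-adjoint, pairwise orthogonal idempotents with sum $1$, and
they commute with $S$. Moreover $\cR(P_i)=p_i(D^2)$ is the projection onto $U_i$.

For $e_a\in U_i$ we have $\cR(P_ie_a)=e_a$. So these vectors $P_ie_a$, taken over
all $i$, form a basis of $V$, and those with a given $i$ form a basis of $P_iV$.
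It remains to show that $S$ acts on $P_iV$ as a scalar $s_i\in\La_{\bar0}$; then
necessarily $\cR(s_i)=i^2$.

If $i\le m$ this is clear, since $P_iV$ has rank one. If $i>m$, then $P_iV$ has a
basis of two odd vectors $u,v$, and $(u,v)$ is invertible because its image
under $\cR$ is nonzero. For any odd $x\in V$, supersymmetry gives $(x,x)=0$ and
$(x,Sx)=(Sx,x)=-(x,Sx)$, so that $(x,Sx)=0$. Write $Su=u\alpha+v\beta$ with
$\alpha,\beta\in\La_{\bar0}$. Then $0=(u,Su)=(u,v)\beta$, whence $Su=u\alpha$.
Likewise $Sv=v\alpha'$ with $\alpha'\in\La_{\bar0}$, and $(Su,v)=(u,Sv)$ gives
$\alpha=\alpha'$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Apply Lemma \ref{lem:diag} to $S=X^\dag X$. Choose square roots
$y_i\in\La_{\bar0}$ of the $s_i$, and put $Y=\sum_iy_iP_i$. Then $Y$ is invertible
and self-adjoint, and $Y^2=S$. Hence $g=XY^{-1}$ is invertible and satisfies
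$g^\dag g=Y^{-1}SY^{-1}=1$. So $g\in G$, and
\[
f\circ X^{\ot r}=f\circ g^{\ot r}\circ Y^{\ot r}=f\circ Y^{\ot r}.
\]
It therefore suffices to prove that $f(Y^{\ot r}w)=f(Q(S)w)$ for
$w=v_1\ot\dots\ot v_r$, where each $v_j$ lies in one of the summands $P_iV$. Let
$r_i$ be the number of factors taken from $P_iV$, so that $\sum_ir_i=2d$. Writing
$[t^d]$ for the coefficient of $t^d$, we have
\begin{equation}\label{eq:two}
f(Y^{\ot r}w)=f(w)\prod_iy_i^{r_i},\qquad
f(Q(S)w)=f(w)\,[t^d]\prod_i(1+ts_i)^{r_i/2}.
\end{equation}

Suppose that some $r_i$ is odd. The self-adjoint involution $1-2P_i$ belongs to
$G$ and sends $w$ to $-w$. So $f(w)=0$, and both expressions in \eqref{eq:two}
vanish.

Suppose that all $r_i$ are even. Then $\prod_i(1+ts_i)^{r_i/2}$ is a product of
exactly $d$ factors of the form $1+ts_i$. Its coefficient of $t^d$ is
$\prod_is_i^{r_i/2}=\prod_iy_i^{r_i}$, and the two expressions again agree.
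\end{proof}

\begin{remark}
For $i\le m$, the involution $1-2P_i$ is a reflection, and lies outside the
identity component of $G$. The use of such elements cannot be avoided, because
Sergeev's super Pfaffian \cite{S0,S1} is an invariant of $\osp(V_\C)$ which is
not a polynomial in the inner products.
\end{remark}

\end{document}
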